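\documentclass{article}
\usepackage[letterpaper, total={5.5in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\title{Lengths of the Borel Hierarchy Without Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\BS}{\boldsymbol{\Sigma}}
\newcommand{\BP}{\boldsymbol{\Pi}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\ord}{ord}
\setlist[enumerate]{label=\textup{(\alph*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

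\begin{abstract}
We show that every ordinal $\alpha\geq 4$ can be the length of the Borel hierarchy on the reals in a model of ZF. No smaller length is possible. We also study the coarser hierarchy which counts only alternations between unions and intersections. It can have any length $\alpha\geq2$, and it can have length $\omega_2$, which answers a question of Miller. Our main tool for exact lengths is a \emph{descent lemma}: generic circuits which make every set of ground model reals relatively $\BS^0_{\gamma+1}$ do not make any new ground model set relatively $\BS^0_\gamma$. Finally, we compute the successor lengths which Miller left undetermined in his own models.
\end{abstract}

\tableofcontents

\section{Introduction}

Under the axiom of countable choice, the Borel hierarchy on the Cantor space $2^\omega$ has length $\omega_1$. The classical proof diagonalizes against codes for Borel sets. In ZF alone a Borel set need not have a code, and the theorem can fail. In this paper, we determine which ordinals can occur as the length.

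There are two natural hierarchies to consider. Both begin with the clopen sets at level $0$, and in both the $\BP$ classes consist of the complements of the sets in the $\BS$ classes. For $\alpha\geq1$, the usual class $\BS^0_\alpha$ consists of the countable unions of sets in $\bigcup_{\beta<\alpha}\BP^0_\beta$. Without choice, this class need not be closed under countable unions. The \emph{alternation class} $\BS^*_\alpha$ is the smallest class which contains $\bigcup_{\beta<\alpha}\BP^*_\beta$ and is closed under countable unions. We write $\ord$ (resp.\ $\ord^*$) for the least $\alpha$ such that every Borel set is $\BS^0_\alpha$ (resp.\ $\BS^*_\alpha$).

In the model of Feferman and L\'evy \cite[Theorem 10.6]{Jec73}, the reals are a countable union of countable sets, so every set of reals is $\BS^0_4$ and $\BS^*_2$. Miller \cite{Mil08} proved in ZF that $\BS^0_3\neq\BP^0_3$, so $\ord\geq4$ always holds. Answering a question of Komj\'ath, he constructed a model with $\ord=\omega_2$. He also realized every limit ordinal below $\omega_2$, and he obtained arbitrarily long hierarchies from large cardinals.

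His paper leaves two problems about length. The first concerns successor ordinals, for which he obtained only upper and lower bounds. The second concerns the alternation classes. The sets witnessing his lengths up to $\omega_2$ are iterated countable unions of finite sets, so they all lie in $\BS^*_2$, and he asked whether the alternation hierarchy can be longer than $\omega_1$. Our first result realizes every length in both hierarchies.

\begin{theorem}\label{main}
Let $M$ be a countable transitive model of \textup{ZFC}, and let $\alpha<\omega_1^M$. If $\alpha\geq4$, there is a transitive model $N\supseteq M$ of \textup{ZF}, with the same ordinals and alephs as $M$, in which every set of reals is Borel and $\ord=\alpha$. If $\alpha\geq3$, there is such a model in which $\ord^*=\alpha$.
\end{theorem}

Any ordinal of $M$ can be made countable by a preliminary collapse, and the Feferman--L\'evy model has $\ord^*=2$. In this sense, the possible values of $\ord$ are exactly the ordinals $\alpha\geq4$, and those of $\ord^*$ are exactly the ordinals $\alpha\geq2$. Our other two results concern lengths which are uncountable in the model itself. The first answers Miller's question.

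\begin{theorem}\label{long}
If \textup{ZF} is consistent, then so is \textup{ZF} together with $\ord^*=\ord=\omega_2$.
\end{theorem}

The second concerns Miller's models $N_\alpha$, which we recall in Section~\ref{sec:miller}. For a limit ordinal $\lambda$, he showed that $\lambda+n\leq\ord\leq\lambda+2n$ in $N_{\lambda+n}$ and left the exact value open.

\begin{theorem}\label{exact}
Let $2\leq\lambda+n<\omega_2$, where $\lambda$ is zero or a limit ordinal and $1\leq n<\omega$. Then $\ord=\lambda+2n$ in $N_{\lambda+n}$.
\end{theorem}

Theorem~\ref{exact} shows why a new construction is needed for Theorem~\ref{main}. Miller's models $N_\alpha$ have only even lengths, and all of them satisfy $\ord^*=2$. We instead build a chain $M_0\subseteq M_1\subseteq\cdots$ of models of ZFC, where $M_{k+1}$ contains generic circuits of a prescribed rank computing every set of reals of $M_k$. The reals of $N$ are those which appear in some $M_k$.

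For the lower bound, we restrict a Borel set of $N$, which may have no code, to the reals of $M_k$, and we show that for large $k$ the restriction does have a code. The difficulty is that the terms of a countable union may acquire their codes at later and later stages. The descent lemma (Lemma~\ref{descent}) brings all of them back to a single stage with no loss of rank.

Several ingredients come from earlier work. Our forcing is a variant of Miller's $\alpha$-forcing, and part (a) of Lemma~\ref{inductive} is his rank argument \cite{Mil79,Mil95}; see \cite{Cha26} for a recent account and the relation to Steel's tagged trees. The device of putting a sequence of generic Borel sets into a symmetric model while leaving out their codes comes from \cite{Mil11a}. Lemma~\ref{noncollapse} is the analog for $\aleph_\omega$ of a theorem of Miller on $\omega_1$-Borel sets \cite{Mil11b}. We describe Borel codes in the language of infinite circuits, as in \cite{Sip83,Lea26}.

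\subsection{Outline of the paper}

Section~\ref{sec:circuits} introduces oracle gates and generic circuits, and Section~\ref{sec:descent} contains the proof of the descent lemma. We prove Theorem~\ref{main} in Section~\ref{sec:models}. Sections~\ref{sec:long} and~\ref{sec:miller} prove Theorems~\ref{long} and~\ref{exact} and do not use the descent lemma. We end with the uncountable lengths which remain open.

\section{Borel sets and generic circuits}\label{sec:circuits}

\subsection{Preliminaries}

We call elements of $2^\omega$ \emph{reals}, and $[s]$ denotes the set of infinite sequences extending $s$. The following facts need no choice. In either hierarchy, both classes at a given level are contained in both classes at every higher level. Each $\BS^0_\alpha$ is closed under finite unions and finite intersections. Finally, $\BS^0_\alpha\subseteq\BS^*_\alpha$, so $\ord^*\leq\ord$.

For the rest of this section and in Section~\ref{sec:descent}, we work in ZFC.

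\subsection{Oracle gates}

In some of our models, the set of reals of $M_k$ is made Borel of low rank at all later stages. We account for this by allowing extra gates in our circuits. We identify $(2^\omega)^m$ with $(2^m)^\omega$.

\begin{definition}
A \emph{scheme} of arity $m$ is a family $P=(P_s)$ of subsets of $2^\omega$ indexed by $s\in(2^m)^{<\omega}$. Given $Y\subseteq(2^\omega)^m$, we write
\[
\exists_YP=\bigcup_{y\in Y}\bigcap_{n<\omega}P_{y\res n}.
\]
\end{definition}

\begin{definition}
Let $\cO$ be a finite family of subsets of $2^\omega$. An \emph{$\cO$-block} is a product of $m\geq0$ members of $\cO$, with repetitions allowed. The class $\BS_1[\cO]$ consists of the open sets. For $2\leq\gamma<\omega_1$, the class $\BS_\gamma[\cO]$ consists of the sets $\bigcup_{i<\omega}\exists_{Y_i}P_i$, where each $Y_i$ is an $\cO$-block and each $P_i$ is a scheme of $\BP_{\varepsilon_i}[\cO]$ sets for some $1\leq\varepsilon_i<\gamma$. The class $\BP_\gamma[\cO]$ consists of the complements of $\BS_\gamma[\cO]$ sets.
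\end{definition}

\begin{lemma}\label{oracle}
Let $1\leq\gamma<\omega_1$.
\begin{enumerate}
\item The class $\BS_\gamma[\cO]$ contains $\BS_\varepsilon[\cO]\cup\BP_\varepsilon[\cO]$ for $1\leq\varepsilon<\gamma$, and it is closed under countable unions and finite intersections.
\item We have $\BS_\gamma[\emptyset]=\BS^0_\gamma$ and $\BS_\gamma[\cO\cup\{2^\omega\}]=\BS_\gamma[\cO]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The block with $m=0$ is a single point, and its gate is countable intersection. This gives the inclusions in (a) and, by induction, the first equality in (b). Closure under countable unions is immediate. For finite intersections, note that $\exists_YP\cap\exists_{Y'}P'$ is obtained by applying $\exists_{Y\times Y'}$ to the scheme $(P_s\cap P'_{s'})$.

For the second equality in (b), we use induction on $\gamma$. After reordering its factors, a block has the form $Y\times(2^\omega)^l$ for an $\cO$-block $Y$. K\"onig's lemma gives $\exists_{Y\times(2^\omega)^l}P=\exists_YP'$, where
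\[
P'_s=\bigcup_{|u|=|s|}\ \bigcap_{n\leq|s|}P_{(s\res n,\,u\res n)}.
\]
The union and intersection are finite, so by (a) they do not raise the class.
\end{proof}

\begin{remark}\label{codes}
Each set in these classes is computed from clopen sets by a countable well-founded circuit whose gates are complements, countable unions, and the operations $\exists_Y$. Once $\cO$ is listed, such a circuit is described by a real, which we call an \emph{$\cO$-code}.
\end{remark}

\subsection{Generic circuits}

Let $X$ denote the set of reals of the ground model $V$. Fix an index set $I$, and for each $a\in I$ fix an ordinal $1\leq\delta_a<\omega_1$ and a set $A_a\subseteq X$. We will add a circuit of rank $\delta_a$ which accepts a generic subset of $A_a$.

\begin{definition}\label{gates}
A \emph{gate} with \emph{index} $a$ is a sequence $t=(a,(\varepsilon_1,n_1),\dots,(\varepsilon_l,n_l))$ with $\delta_a>\varepsilon_1>\dots>\varepsilon_l\geq1$ and $n_1,\dots,n_l<\omega$. When $l=0$, we call $t$ a \emph{root} and identify it with $a$. The \emph{rank} $\rho(t)$ is $\delta_a$ for a root and $\varepsilon_l$ otherwise. The \emph{children} of $t$ are the gates extending it by one entry.

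A \emph{hole} is a pair $(t,\sigma)$ with $\rho(t)=1$ and $\sigma\in2^{<\omega}$. A set $h$ of holes assigns a $\BP^0_{\rho(t)}$ set $C_t$ to each gate $t$. If $\rho(t)=1$, then $C_t$ is the complement of $\bigcup\{[\sigma]:(t,\sigma)\in h\}$. Otherwise, $C_t$ is the complement of $\bigcup\{C_s:s\text{ is a child of }t\}$.
\end{definition}

\begin{definition}
A \emph{tag} is a triple $(t,\varepsilon,y)$ with $1\leq\varepsilon\leq\rho(t)$ and $y\in X$. We call $\varepsilon$ its \emph{bound} and $y$ its \emph{point}, and we call the tag \emph{full} if $\varepsilon=\rho(t)$. Holes and tags are called \emph{items}. Two items \emph{clash} in exactly the following cases:
\begin{itemize}
\item they are a hole $(t,\sigma)$ and a tag $(t,1,y)$ with $y\in[\sigma]$;
\item they are a tag $(t,\varepsilon,y)$ and a full tag $(s,\rho(s),y)$, where $s$ is a child of $t$ and $\rho(s)<\varepsilon$.
\end{itemize}
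\end{definition}

Thus a tag promises that no child of rank below its bound accepts $y$, and a full tag promises that $y\in C_t$.

\begin{definition}
The forcing $\QQ$ consists of the finite sets of items with no clash such that $y\in A_a$ for every full tag $(a,\delta_a,y)$ at a root. It is ordered by reverse inclusion. Given a generic filter $G$, the sets $C_t$ are those defined by the holes in $\bigcup G$.
\end{definition}

Two conditions are compatible if and only if no item of one clashes with an item of the other. Items with different indices never clash, so $\QQ$ is a finite support product over $I$.

\begin{lemma}\label{generic}
The forcing $\QQ$ is ccc. If $J\in V$ is an infinite set of indices and $A_a=A$ for all $a\in J$, then $X\cap\bigcup_{a\in J}C_a=A$.
\end{lemma}

\begin{proof}
Given uncountably many conditions, we may assume that their sets of indices form a $\Delta$-system with root $I_0$ and that their sets of points form a $\Delta$-system with root $D_0$. Only countably many items with index in $I_0$ are holes or have their point in $D_0$, so we may also assume that the conditions agree on these items. A clash between two of the conditions would then occur inside one of them. Hence they are pairwise compatible.

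We next show by induction on $\rho(t)$ that, for $y\in X$, we have $y\in C_t$ if and only if $(t,\rho(t),y)\in\bigcup G$. If this tag is present, then no hole at $t$ covers $y$ and no child of $t$ has a full tag with point $y$, so $y\in C_t$. For the converse, it suffices to extend any condition $p$ not containing the tag by such a hole or such a full tag. If $\rho(t)=1$, add the hole $(t,y\res n)$ for a large $n$. Otherwise, let $\varepsilon<\rho(t)$ be the largest bound of a tag $(t,\varepsilon,y)\in p$, or $1$ if there is none. Choose a child $s$ of rank $\varepsilon$ such that $p$ mentions neither $s$ nor its children, and add $(s,\varepsilon,y)$.

It follows that $X\cap C_a\subseteq A_a$. Given $y\in A$, any condition can be extended by $(a,\delta_a,y)$ for an unused $a\in J$, and this gives the reverse inclusion.
\end{proof}

\section{Proof of the descent lemma}\label{sec:descent}

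By Lemma~\ref{generic}, circuits of rank $\gamma$ can make any ground model set relatively $\BS^0_{\gamma+1}$ in $X$. We now show that they have no effect one level lower.

\begin{lemma}[The descent lemma]\label{descent}
Let $\cO\in V$ be a finite family of subsets of $X$, let $1\leq\gamma<\omega_1$, and suppose that $A_a\in\cO$ whenever $\delta_a<\gamma$. If $B$ is $\BS_\gamma[\cO\cup\{X\}]$ in $V[G]$ and $B\cap X\in V$, then $B\cap X$ is $\BS_\gamma[\cO]$ in $V$.
\end{lemma}

The proof has two parts. We first show that statements of low rank are decided by tags with low bounds. We then treat the points of these tags as variables and compute the complexity of the forcing relation.

\subsection{Truncation}

\begin{definition}
A \emph{support} is a pair $(J,D)$ of countable sets $J\subseteq I$ and $D\subseteq X$. Supports are ordered by inclusion. Relative to a support, an item has \emph{level} $\infty$ if its index is not in $J$. Among the other items, holes and tags with point in $D$ have level $0$, and the level of any remaining tag is its bound. The level of a condition is the largest level of its items, or $0$ if it is empty.
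\end{definition}

\begin{definition}
For $\gamma\geq1$, the \emph{truncation} $p\res\gamma$ is obtained from $p$ by deleting the items of level $\infty$ and then replacing each tag $(t,\varepsilon,y)$ of level greater than $\gamma$ by $(t,\gamma,y)$.
\end{definition}

\begin{lemma}\label{truncation}
The set $p\res\gamma$ is a condition of level at most $\gamma$. Every condition compatible with $p$ is compatible with $p\res\gamma$, and the converse holds for conditions of level less than $\gamma$.
\end{lemma}

\begin{proof}
Suppose $(t,\varepsilon,y)$ is replaced by $(t,\gamma,y)$. Then $\rho(t)\geq\varepsilon>\gamma\geq1$. The new tag is not full, and it clashes only with full tags $(s,\rho(s),y)$ at children of rank less than $\gamma$. These also clash with the old tag, which proves all but the converse.

An item of level less than $\gamma$ has its index in $J$, so it clashes with no deleted item. Suppose it clashes with a tag $(t,\varepsilon,y)$ which is replaced. Then it is a tag with point $y\notin D$, so its bound is less than $\gamma$. It cannot be a tag at the parent of $t$, since that would require a bound greater than $\rho(t)$. It is therefore a full tag at a child of rank less than $\gamma$, and it clashes with $(t,\gamma,y)$.
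\end{proof}

\subsection{The inductive lemma}

\begin{definition}
A \emph{template} $\pi$ of arity $m$ consists of a finite set of items, called its \emph{fixed part}, and a list of pairs $(t_j,\eta_j)_{j<m}$ with $1\leq\eta_j\leq\rho(t_j)$. For $y\in X^m$, we write $\pi(y)$ for the fixed part together with the tags $(t_j,\eta_j,y_j)$.
\end{definition}

\begin{remark}\label{open}
A clash is a closed condition on the points involved. Thus, for templates $\pi$ and $\theta$, the set of $(y,z)$ such that no item of $\pi(y)$ clashes with an item of $\theta(z)$ is open. So is the set of $z$ such that $\theta(z)$ contains no clash.
\end{remark}

\begin{lemma}\label{inductive}
Let $\cO$ and $\gamma$ be as in Lemma~\ref{descent}, and let $\dot P$ be a name which is forced to lie in $\BP_\gamma[\cO\cup\{X\}]$.
\begin{enumerate}
\item For every sufficiently large support, every $p\in\QQ$, and every $x\in X$, if $p\Vdash x\in\dot P$ then $p\res\gamma\Vdash x\in\dot P$.
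\item For every template $\pi$, there is a scheme $R$ of $\BP_\gamma[\cO]$ sets in $V$ such that, whenever $x\in X$ and $\pi(y)\in\QQ$,
\[
\pi(y)\Vdash x\in\dot P\iff x\in\bigcap_{n<\omega}R_{y\res n}.
\]
\end{enumerate}
\end{lemma}

We first check that this implies the descent lemma.

\begin{proof}[Proof of Lemma~\ref{descent}]
Let $\dot P$ be a name for the complement of $B$ which is forced to lie in $\BP_\gamma[\cO\cup\{X\}]$. Choose $p\in G$ forcing that $\dot P\cap X$ equals the ground model set $X\setminus B$. Then $X\setminus B=\{x\in X:p\Vdash x\in\dot P\}$. Part (b), applied to the template of arity $0$ with fixed part $p$, shows that this set is $\BP_\gamma[\cO]$.
\end{proof}

\subsection{Proof of the inductive lemma}

We use induction on $\gamma$. Note that the hypothesis on $\cO$ remains true when $\gamma$ is decreased.

\begin{proof}[Proof for $\gamma=1$]
By the ccc, there are countably many pairs $(q_i,\sigma_i)$ such that the complement of $\dot P$ is forced to be $\bigcup\{[\sigma_i]:q_i\in\dot G\}$. Thus $p\Vdash x\in\dot P$ if and only if $p$ is incompatible with every $q_i$ for which $x\in[\sigma_i]$. For a sufficiently large support, all the $q_i$ have level $0$, and Lemma~\ref{truncation} gives (a).

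For (b), let $R_s$ be the complement of the union of those $[\sigma_i]$ for which $q_i$ has no clash with any $\pi(y)$, $y\in[s]$. These sets are closed, and the required equivalence follows from Remark~\ref{open}.
\end{proof}

\begin{proof}[Proof for $\gamma>1$]
There are only countably many pairs consisting of an $(\cO\cup\{X\})$-block and an ordinal in $[1,\gamma)$. List them in $V$ as $(Y_i,\varepsilon_i)_{i<\omega}$, with each pair appearing infinitely often. Padding with empty sets, we find names $\dot P_{i,s}$, forced to lie in $\BP_{\varepsilon_i}[\cO\cup\{X\}]$, such that
\[
\Vdash\ 2^\omega\setminus\dot P=\bigcup_{i<\omega}\ \bigcup_{w\in Y_i}\ \bigcap_{n<\omega}\dot P_{i,w\res n}.
\]
Fix any support large enough for (a) to hold for all of these names. Call a condition $q$ an \emph{$i$-witness for $x$} if it has level at most $\varepsilon_i$ and there is $w\in Y_i$ such that $q\Vdash x\in\dot P_{i,w\res n}$ for all $n$. We claim that
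\begin{equation}\label{witness}
p\Vdash x\in\dot P\iff p\text{ is incompatible with every witness for }x.
\end{equation}
The forward direction holds because witnesses force $x\notin\dot P$. Suppose instead that $p$ does not force $x\in\dot P$. Since each $Y_i$ lies in $V$, there are $p'\leq p$, $i<\omega$, and $w\in Y_i$ such that $p'\Vdash x\in\dot P_{i,w\res n}$ for all $n$. Then $p'\res\varepsilon_i$ is an $i$-witness by the inductive hypothesis, and it is compatible with $p$ by Lemma~\ref{truncation}. This proves \eqref{witness}. All witnesses have level less than $\gamma$, so $p$ and $p\res\gamma$ are compatible with the same witnesses, and (a) follows.

To prove (b), we divide the witnesses into countably many families. An \emph{$i$-cell} is a pair $(\theta,u)$ of a template and a finite sequence with the following properties:
\begin{itemize}
\item the fixed part of $\theta$ is a condition of level $0$;
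\item each listed pair $(t_j,\eta_j)$ has its index in $J$ and satisfies $\eta_j\leq\varepsilon_i$;
\item for every $z\in[u]$, the set $\theta(z)$ contains no clash.
\end{itemize}
There are countably many $i$-cells. By Remark~\ref{open}, every condition of level at most $\varepsilon_i$ can be written as $\theta(z)$, where $(\theta,z\res n)$ is an $i$-cell for all large $n$.

For an $i$-cell $(\theta,u)$, we claim that the set
\[
S_{i,\theta,u}=\{x\in X:\theta(z)\text{ is an $i$-witness for $x$ for some }z\in[u]\}
\]
is $\BS_\gamma[\cO]$. Put $Z_j=A_a$ if $(t_j,\eta_j)=(a,\delta_a)$ for a root $a$, put $Z_j=X$ otherwise, and let $Z=\prod_jZ_j$. For $z\in[u]$, we have $\theta(z)\in\QQ$ if and only if $z\in Z$. In the first case $\delta_a\leq\varepsilon_i<\gamma$, so $A_a\in\cO$. Hence $Z$ is an $(\cO\cup\{X\})$-block.

Let $R^s$ be the scheme which the inductive hypothesis provides for $\dot P_{i,s}$ and $\theta$. For $|v|=|s|$, put
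\[
P'_{(v,s)}=\bigcap_{k,n\leq|v|}R^{s\res n}_{v\res k}
\]
if $v$ is comparable with $u$, and put $P'_{(v,s)}=\emptyset$ otherwise. These sets are $\BP_{\varepsilon_i}[\cO]$, and $S_{i,\theta,u}=\exists_{Z\times Y_i}P'$. Since $X=2^\omega$ in $V$, Lemma~\ref{oracle}(b) proves the claim.

Now fix $\pi$. Let $R_s$ be the complement of the union of those $S_{i,\theta,u}$ for which there is no clash between $\pi(y)$ and $\theta(z)$ for any $y\in[s]$ and $z\in[u]$. Then $R_s\in\BP_\gamma[\cO]$. Suppose that $\pi(y)\in\QQ$. If $x\notin R_{y\res n}$ for some $n$, then $\pi(y)$ is compatible with a witness for $x$. Conversely, suppose $\pi(y)$ is compatible with an $i$-witness $\theta(z)$ for $x$, written as above. By Remark~\ref{open}, for large $n$ the set $S_{i,\theta,z\res n}$ is one of those removed from $R_{y\res n}$, so $x\notin R_{y\res n}$. Together with \eqref{witness}, this proves (b).
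\end{proof}

\section{Hierarchies of prescribed length}\label{sec:models}

Fix a countable transitive model $M$ of ZFC and a sequence $(\delta_k)_{k<\omega}\in M$ of nonzero countable ordinals of $M$. We assume that the sequence is either constant with value $\delta$ or strictly increasing with supremum $\lambda$. We will construct two models from it, called \emph{plain} and \emph{separated}. For the separated model, we require $\delta_0\geq3$.

\begin{proposition}\label{table}
In each of these models, every set of reals is Borel, and the lengths are as follows.
\[
\begin{array}{ll|cc}
 & & \ord & \ord^*\\ \hline
\text{plain} & \text{constant} & \delta+3 & \delta+2\\
\text{plain} & \text{increasing} & \lambda+1 & \lambda+1\\
\text{separated} & \text{constant} & \delta+2 & \delta+1\\
\text{separated} & \text{increasing} & \lambda & \lambda
\end{array}
\]
\end{proposition}

Every countable $\alpha\geq4$ occurs in the column for $\ord$, and every countable $\alpha\geq3$ occurs in the column for $\ord^*$. The models lie between $M$ and a ccc extension of $M$, so Proposition~\ref{table} implies Theorem~\ref{main}.

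\subsection{The models}

We define a finite support iteration of length $\omega$ over $M_0=M$. Given $M_k$, let $X_k$ be its set of reals. Put $\cO_k=\emptyset$ in the plain case and $\cO_k=\{X_0,\dots,X_{k-1}\}$ in the separated case. The \emph{labels} at stage $k$ are the pairs $(\delta_k,A)$ with $A\in\mathcal P(X_k)\cap M_k$, together with the pairs $(1,A)$ with $A\in\cO_k$.

In $M_k$, let $\QQ_k$ be the forcing of Section~\ref{sec:circuits} with one index $(\varepsilon,A,i)$ for each label $(\varepsilon,A)$ and each $i<\omega$. This index is given the rank $\varepsilon$ and the set $A$. Let $G_k$ be the generic filter at stage $k$, let $M_{k+1}=M_k[G_k]$, and let $W$ be the extension of $M$ by the whole iteration, which is ccc.

The permutations of $\omega$ moving finitely many numbers act on $\QQ_k$ through the coordinate $i$. Let $\cG_k$ be the orbit of $G_k$, and put $\cG=(\cG_k)_{k<\omega}$. Every member of $\cG_k$ generates $M_{k+1}$ over $M_k$. Thus the models $M_k$ are uniformly definable in $W$ from $\cG$. Here and below, definitions may use a predicate for $M$.

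\begin{definition}
We call $j$ a \emph{base} for a set if the set is definable in $W$ from $\cG$ and a parameter in $M_j$. The model $N$ consists of the sets which hereditarily have a base.
\end{definition}

The usual proof for hereditarily ordinal definable sets \cite[Chapter 13]{Jec03} shows that $N$ satisfies ZF. It includes every $M_k$, and it contains every subset of $N$ which has a base. In particular, $(X_k)_{k<\omega}\in N$.

\begin{lemma}\label{trace}
If $A$ has base $j$, $k\geq j$, and $u\in M_k$, then $A\cap u\in M_k$.
\end{lemma}

\begin{proof}
Write $A=\{x:W\models\varphi(x,b,\cG)\}$ with $b\in M_j$, and view $W$ as an extension of $M_k$ by the remaining stages. It suffices to show that $x\in u$ belongs to $A$ whenever some condition $q$ of this remaining iteration forces $\varphi(x,b,\dot\cG)$.

Suppose $q$ is trivial from stage $n$ on. We choose $G'_l\in\cG_l$ for $l=k,\dots,n-1$ in turn. The earlier choices leave $M_l$ and $\QQ_l$ unchanged, and they evaluate $q(l)$ to some $q_l\in\QQ_l$. Any condition is compatible with some permuted copy of $q_l$, since we can move $q_l$ to unused indices. By genericity, $G_l$ contains such a copy, so some $G'_l\in\cG_l$ contains $q_l$. Put $G'_l=G_l$ for $l\geq n$. The resulting generic filter contains $q$ and yields the same $W$ and $\cG$. Hence $x\in A$.
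\end{proof}

It follows that the set of reals of $N$ is $X_\omega=\bigcup_kX_k$. We also need the following simple case of a theorem of Groszek and Slaman \cite{GS98}.

\begin{lemma}\label{perfect}
In $M_{k+1}$, every nonempty perfect set has an element outside $X_k$. In particular, $X_{k+1}\neq X_k$.
\end{lemma}

\begin{proof}
By the ccc, the tree of the perfect set lies in the extension $M'$ of $M_k$ generated by countably many labels. Choose another label $(\varepsilon,A)$ with $A\neq\emptyset$, and fix $y\in A$. By genericity over $M'$, the real $\{i:y\in C_{(\varepsilon,A,i)}\}$ is not in $M'$. Neither is its image under the canonical homeomorphism of $2^\omega$ onto the perfect set.
\end{proof}

\subsection{Upper bounds}

For a label $(\varepsilon,A)$ at stage $k$, let $S_k(\varepsilon,A)$ be the set $\bigcup_iC_{(\varepsilon,A,i)}$, evaluated on all of $X_\omega$. It has a code in $M_{k+1}$, so it is $\BS^0_{\varepsilon+1}$ in $N$. By Lemma~\ref{generic},
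\[
S_k(\varepsilon,A)\cap X_k=A.
\]
Replacing $G_k$ by another member of $\cG_k$ only reorders the union. Therefore the whole function $(k,\varepsilon,A)\mapsto S_k(\varepsilon,A)$ belongs to $N$.

\begin{proof}[Proof of the upper bounds in Proposition~\ref{table}]
Let $A\in N$ be a set of reals with base $j$. The sets $A_k=A\cap X_k$ for $k\geq j$ form a sequence in $N$ with union $A$, and $A_k\in M_k$ by Lemma~\ref{trace}.

In the plain model, we use the identities
\[
A_k=\bigcap_{l\geq k}S_l(\delta_l,A_k)=\bigcap_{l\geq k}\bigl(X_\omega\setminus S_l(\delta_l,X_l\setminus A_k)\bigr).
\]
In the constant case, they give $A_k\in\BP^0_{\delta+2}\cap\BP^*_{\delta+1}$, so $A\in\BS^0_{\delta+3}\cap\BS^*_{\delta+2}$. In the increasing case, they give $A_k\in\BP^0_\lambda$, so $A\in\BS^0_{\lambda+1}$.

In the separated model, the set $X_k=\bigcap_{l>k}S_l(1,X_k)$ is $\BP^0_3$. Since $\delta_k\geq3$, we have
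\[
A_k=X_k\cap S_k(\delta_k,A_k)=X_k\setminus S_k(\delta_k,X_k\setminus A_k)\in\BS^0_{\delta_k+1}\cap\BP^0_{\delta_k+1}.
\]
Thus $A\in\BS^0_{\delta+2}\cap\BS^*_{\delta+1}$ in the constant case, and $A\in\BS^0_\lambda$ in the increasing case.
\end{proof}

\subsection{Lower bounds}

\begin{definition}
A set of reals $B\in N$ is \emph{$\gamma$-tame at $k$} if $B\cap X_k$ belongs to $M_k$ and is $\BS_\gamma[\cO_k]$ there. It is \emph{$\gamma$-tame} if this holds for all sufficiently large $k$.
\end{definition}

\begin{lemma}\label{tame}
The following hold in both models, where the classes $\BS^*_\gamma$ and $\BS^0_{\delta+1}$ are computed in $N$.
\begin{enumerate}
\item If $B$ is $\gamma$-tame and has a base $j$ with $\gamma\leq\delta_j$, then $B$ is $\gamma$-tame at every $k\geq j$.
\item If $1\leq\gamma\leq\delta_j$ for some $j$, then every $\BS^*_\gamma$ set is $\gamma$-tame.
\item In the constant case, every $\BS^0_{\delta+1}$ set is $(\delta+1)$-tame.
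\end{enumerate}
\end{lemma}

\begin{proof}
For (a), suppose that $k\geq j$ and that $B$ is $\gamma$-tame at $k+1$. We have $B\cap X_k\in M_k$ by Lemma~\ref{trace}, and $\cO_{k+1}\subseteq\cO_k\cup\{X_k\}$. Every index of $\QQ_k$ with rank less than $\gamma$ has its set in $\cO_k$. The descent lemma, applied over $M_k$, shows that $B$ is $\gamma$-tame at $k$. Part (a) follows by downward induction.

We prove (b) by induction on $\gamma$. The family of $\gamma$-tame sets is definable from $\cG$ and parameters in $M$, so it belongs to $N$. It contains $\BP^*_\varepsilon$ for every $\varepsilon<\gamma$, by the inductive hypothesis and Lemma~\ref{oracle}(a). It remains to show that it is closed under countable unions in $N$.

Let $(B_n)_{n<\omega}\in N$ be a sequence of $\gamma$-tame sets, and choose a base $j$ for the sequence with $\gamma\leq\delta_j$. Then $j$ is a base for each $B_n$. Fix $k\geq j$. By (a), every $B_n$ is $\gamma$-tame at $k$. By Lemma~\ref{trace}, applied to $\{(n,x):x\in B_n\}$, the sequence $(B_n\cap X_k)_{n<\omega}$ lies in $M_k$. Since $M_k$ satisfies the axiom of choice, $\bigcup_nB_n$ is $\gamma$-tame at $k$.

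For (c), write the set as the union of a sequence $(B_n)_{n<\omega}\in N$ of $\BP^0_\delta$ sets, and let $j$ be a base for the sequence. By (a) and (b), the complement of each $B_n$ is $\delta$-tame at every $k\geq j$. As before, the union is $(\delta+1)$-tame at every $k\geq j$.
\end{proof}

\begin{proof}[Proof of the lower bounds in the plain model]
Suppose that $B\subseteq X_0$ and that $X_\omega\setminus B$ is $\gamma$-tame for some $\gamma$. Since $\cO_k=\emptyset$, the set $B$ is Borel in some $M_{k+1}$. It has no perfect subset there by Lemma~\ref{perfect}, so it is countable by the perfect set theorem in $M_{k+1}$.

The set $X_0$ is uncountable in $W$, which satisfies choice. Hence $X_0$ cannot be obtained from such sets $B$ by countable unions, however often these are iterated. By Lemma~\ref{tame}, we have $X_0\notin\BS^0_{\delta+2}\cup\BS^*_{\delta+1}$ in the constant case and $X_0\notin\BS^*_\lambda$ in the increasing case.
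\end{proof}

\begin{proof}[Proof of the lower bounds in the separated model]
We diagonalize against the codes of Remark~\ref{codes} at all stages at once. For $k\geq1$, let $K_k$ be the set of all joins $x=c\oplus w$ in $X_k\setminus X_{k-1}$ such that, in $M_k$, the real $c$ is an $\cO_k$-code for a set not containing $x$. The set $K=\bigcup_kK_k$ has a base, so $K\in N$.

Suppose $k\geq1$ and $c$ is an $\cO_k$-code for $K\cap X_k$ in $M_k$. Choose $w\in X_k\setminus X_{k-1}$ and put $x=c\oplus w$. Then $x\in K$ if and only if $x\in K_k$, which holds if and only if $x\notin K$. This contradiction shows that $K$ is not $\gamma$-tame for any $\gamma$. By Lemma~\ref{tame}, we have $K\notin\BS^0_{\delta+1}\cup\BS^*_\delta$ in the constant case and $K\notin\bigcup_{\gamma<\lambda}\BS^*_\gamma$ in the increasing case.
\end{proof}

This completes the proofs of Proposition~\ref{table} and Theorem~\ref{main}.

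\section{Uncountably many alternations}\label{sec:long}

To prove Theorem~\ref{long}, we carry out the Feferman--L\'evy construction over a ground model with many reals. Let $M$ satisfy ZFC, Martin's axiom, and $2^{\aleph_0}>\aleph_\omega$. Put $\kappa=\aleph_\omega^M$ and $X=2^\omega\cap M$. Throughout this section, $\kappa^+$ is computed in $M$.

Let $W$ be the extension of $M$ by the finite support product which adds surjections $f_n\colon\omega\to\aleph_n^M$, and let $N\subseteq W$ be the Feferman--L\'evy symmetric model. We use two standard properties of this construction \cite[Theorem 10.6 and its proof]{Jec73}: each $f_n$ belongs to $N$, and $\kappa$ remains uncountable in $N$. The forcing has size $\kappa$, so $\kappa^+$ is regular in $W$. Thus $\omega_1^N=\kappa$, and $\omega_2^N=\kappa^+=\omega_1^W$ is regular in $N$.

In $M$, we define the \emph{$\kappa$-Borel sets} and the classes $\kappa\text{-}\BS_\gamma$ and $\kappa\text{-}\BP_\gamma$ as usual, starting from the open sets at level $1$ but allowing unions of size $\kappa$.

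\begin{lemma}\label{noncollapse}
In $M$, for every $2\leq\gamma<\kappa^+$, some $\kappa$-Borel set is not $\kappa\text{-}\BP_\gamma$.
\end{lemma}

\begin{proof}
Form the gates below a single root of rank $\gamma$ as in Definition~\ref{gates}, but let the numbers $n_i$ range over $\kappa$. Write $C^h_t$ for the set which a set $h$ of holes assigns to $t$. By induction on $\rho(t)$, every $\kappa\text{-}\BP_{\rho(t)}$ set has the form $C^h_t$, since unneeded children can be made to compute $\emptyset$.

There are $\kappa$ many holes $e$. Fix an almost disjoint family $(b_e)$ of infinite subsets of $\omega$ indexed by them, and put $h(x)=\{e:x\cap b_e\text{ is infinite}\}$. By Martin's axiom and almost disjoint coding \cite{MS70}, every set of holes has the form $h(x)$. Each set $\{x:e\in h(x)\}$ is Borel, so by induction each set $\{x:x\in C_t^{h(x)}\}$ is $\kappa$-Borel. When $t$ is the root, the complement of this set differs from $C_t^{h(x)}$ at $x$, and so it is not $\kappa\text{-}\BP_\gamma$.
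\end{proof}

\begin{lemma}\label{transfer}
Let $E\in M$ be a subset of $X$, and let $1\leq\gamma<\kappa^+$.
\begin{enumerate}
\item If $E$ is $\kappa$-Borel in $M$, then $E=B\cap X$ for some Borel set $B$ of $N$.
\item If $E=B\cap X$ for some $\BP^*_\gamma$ set $B$ of $N$, then $E$ is $\kappa\text{-}\BP_\gamma$ in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose in $M$ a well-founded circuit of fan-in $\kappa$ computing $E$, and evaluate it in $N$. The family of sets computed by its gates belongs to $N$. A union over $\xi<\kappa$ can be written as $\bigcup_{n<\omega}\bigcup_{\xi<\aleph_n^M}$, and each $\aleph_n^M$ is countable in $N$. By induction, every gate computes a Borel set of $N$.

For (b), we first note that every $\BS^*_\gamma$ set of $N$ is the intersection of $N$ with a $\BS^0_\gamma$ set of $W$. This follows by induction on $\gamma$ and on the stages of the closure under countable unions, because $W$ satisfies choice. Thus $E=P\cap X$ for some $\BP^0_\gamma$ set $P$ of $W$. Choosing a condition which forces this, we see that it suffices to prove the following in $M$: if $p\Vdash\dot P\in\BP^0_\gamma$, then $\{x:p\Vdash x\in\dot P\}$ is $\kappa\text{-}\BP_\gamma$.

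For $\gamma=1$, the complement of this set is the union of those $[\sigma]$ which some $q\leq p$ forces to miss $\dot P$. For $\gamma>1$, choose names $\dot P_n$ such that $p$ forces the complement of $\dot P$ to be their union and forces each to lie in some $\BP^0_\varepsilon$ with $1\leq\varepsilon<\gamma$. Then the complement of our set is the union of the sets $\{x:q\Vdash x\in\dot P_n\}$ over all $n<\omega$, $1\leq\varepsilon<\gamma$, and $q\leq p$ with $q\Vdash\dot P_n\in\BP^0_\varepsilon$. There are at most $\kappa$ such triples, so the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{long}]
By Lemmas~\ref{noncollapse} and~\ref{transfer}, for every $\gamma<\omega_2^N$ some Borel set of $N$ is not $\BP^*_\gamma$. Thus $\ord^*\geq\omega_2$ in $N$. Since $\omega_2$ is regular in $N$, the class $\bigcup_{\gamma<\omega_2}\BS^0_\gamma$ is closed under countable unions and complements. Hence $\ord^*\leq\ord\leq\omega_2$.
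\end{proof}

\section{Sharpness of Miller's upper bound}\label{sec:miller}

\subsection{Borel sets and small sets}

We begin with a ZF refinement of the Baire property argument in \cite{Mil08}, in which two levels of the hierarchy cost only one countable union. We say that a property of open sets holds \emph{densely in $O$} if every nonempty open subset of $O$ has a nonempty open subset $U$ with the property. We omit $O$ when $O=2^\omega$. We write $2\beta$ for the ordinal product, so that $2(\lambda+n)=\lambda+2n$.

\begin{definition}
Let $\cJ_0$ be the family of nowhere dense sets. For $\beta\geq1$, a set $B$ lies in $\cJ_\beta$ if, densely, $U\cap B$ is a countable union of sets in $\cJ_{<\beta}=\bigcup_{\eta<\beta}\cJ_\eta$.
\end{definition}

\begin{remark}\label{glue}
These families increase with $\beta$ and are closed under subsets. Suppose $\beta\geq1$ and $(B_n)_{n<\omega}$ is a sequence such that, for each $n$, we have $U\cap B_n\in\cJ_{<\beta}$ densely in $O$. Then $O\cap\bigcup_nB_n\in\cJ_\beta$. Indeed, $O\cap B_n$ is the union of a nowhere dense set and of those sets $[\sigma]\cap B_n$ with $[\sigma]\subseteq O$ which lie in $\cJ_{<\beta}$. This decomposition involves no choices.
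\end{remark}

\begin{lemma}[ZF]\label{baire}
If $B\in\BS^0_{2\beta+1}$, then densely $U\cap B\in\cJ_\beta$ or $U\setminus B\in\cJ_\beta$.
\end{lemma}

\begin{proof}
We use induction on $\beta$. The claim is clear for open sets, so let $\beta\geq1$.

We first show that if $P\in\BP^0_{2\beta}$, then densely $U\cap P\in\cJ_{<\beta}$ or $U\setminus P\in\cJ_\beta$. Write the complement of $P$ as $\bigcup_nB_n$, where each $B_n$ is $\BP^0_{2\eta+1}$ for some $\eta<\beta$, and fix a nonempty open set $O$. If $U\setminus B_n\in\cJ_{<\beta}$ for some $n$ and some nonempty open $U\subseteq O$, then $U\cap P\in\cJ_{<\beta}$. Otherwise, the inductive hypothesis and Remark~\ref{glue} give $O\setminus P\in\cJ_\beta$.

Now write $B=\bigcup_nP_n$ with $P_n\in\BP^0_{2\beta}$, and again fix $O$. If $U\setminus P_n\in\cJ_\beta$ for some $n$ and some nonempty open $U\subseteq O$, then $U\setminus B\in\cJ_\beta$. Otherwise, the previous paragraph and Remark~\ref{glue} give $O\cap B\in\cJ_\beta$.
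\end{proof}

\subsection{The length in Miller's models}

We follow the notation of the arXiv version of \cite{Mil08}. Let $V$ be the Feferman--L\'evy model over $L$, and let $2\leq\alpha<\omega_2^V$. Miller fixes a well-founded tree of rank $\alpha$ which is countably branching in $V$. A node of rank $\beta+1$ has $\omega$ children of rank $\beta$, and a node of limit rank has children of cofinal ranks. He adds a Cohen real $x_r$ for each leaf $r$, using finite partial functions from the leaves to $2^{<\omega}$. For a node $s$, let $A_s$ be the set of all $x_r$ with $r$ extending $s$.

The group of permutations moving finitely many leaves acts on this forcing. Let $H_s$ be the subgroup which preserves the set of leaves above each child of $s$, or which fixes $s$ if $s$ is a leaf. The model $N_\alpha$ is the symmetric extension given by the filter generated by the groups $H_s$. For each $s$, it contains the family of sets $A_t$ indexed by the children $t$ of $s$.

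Let $\cA_0$ consist of the finite sets of reals, and let $\cA_\beta$ consist of the countable unions of sets in $\bigcup_{\eta<\beta}\cA_\eta$. Miller proves that, in $N_\alpha$, every set of reals lies in $\cA_\alpha$. The next lemma adapts his symmetry argument to the families $\cJ_\beta$.

\begin{lemma}\label{large}
Let $E\in V$ be a set of children of a node, infinitely many of which have rank at least $\beta$. Then, in $N_\alpha$, we have $O\cap\bigcup_{t\in E}A_t\notin\cJ_\beta$ for every nonempty open set $O$.
\end{lemma}

\begin{proof}
We use induction on $\beta$. The union is dense by genericity, which settles the case $\beta=0$. Suppose the claim fails for some $\beta\geq1$. After shrinking $O$, we can write $O\cap\bigcup_{t\in E}A_t=\bigcup_nB_n$ with $B_n\in\cJ_{<\beta}$. The sequence $(B_n)_{n<\omega}$ has a name fixed by $\bigcap_{s\in F}H_s$ for some finite $F$. Choose $t\in E$ of rank at least $\beta$ which no member of $F$ extends. Every transposition of two leaves above $t$ then fixes the name.

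Since $A_t$ is dense, there are a leaf $r$ above $t$ and a number $n$ with $x_r\in B_n$. Choose $p$ in the generic filter forcing this. By extending $p$, we may assume that $p(r)$ is defined and incomparable with every other value of $p$. Suppose $r'\neq r$ is a leaf above $t$ with $x_{r'}\in[p(r)]$. Then $r'$ is not in the domain of $p$. Transposing $r$ and $r'$ therefore sends $p$ to a member of the generic filter which forces $x_{r'}\in B_n$.

Hence $[p(r)]\cap A_t\subseteq B_n\in\cJ_\eta$ for some $\eta<\beta$. Infinitely many children of $t$ have rank at least $\eta$, so this contradicts the inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Write $\alpha=\lambda+n=\beta+1$. Finite sets are closed, so by induction $\cA_\eta\subseteq\BS^0_{2\eta}$ for all $\eta\geq1$. This gives Miller's bound $\ord\leq2\alpha$.

The root has $\omega$ children of rank $\beta$. Let $B$ be the union of the sets $A_t$ over the even-numbered children. Applying Lemma~\ref{large} to the even-numbered and to the odd-numbered children, we see that neither $U\cap B$ nor $U\setminus B$ lies in $\cJ_\beta$ for any nonempty open $U$. By Lemma~\ref{baire}, the Borel set $B$ is not $\BS^0_{2\beta+1}$. Thus $\ord=2\beta+2=\lambda+2n$.
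\end{proof}

The lengths in Theorem~\ref{main} are countable in the models which realize them, and Theorem~\ref{exact} gives only even lengths above $\omega_1$. We do not know how to fill the remaining gaps.

\begin{question}
Is it consistent with ZF that $\ord=\omega_1+1$? Can $\ord^*$ lie strictly between $\omega_1$ and $\omega_2$, or above $\omega_2$?
\end{question}

\begin{thebibliography}{Mil11b}

\bibitem[Cha26]{Cha26} N. Chapman. Ranked forcing and the length of generalized Borel hierarchies. 2026. arXiv:2603.07377.

\bibitem[GS98]{GS98} M. Groszek and T. Slaman. A basis theorem for perfect sets. \emph{Bull. Symbolic Logic} 4 (1998), 204--209.

\bibitem[Jec73]{Jec73} T. Jech. \emph{The Axiom of Choice}. North-Holland, 1973.

\bibitem[Jec03]{Jec03} T. Jech. \emph{Set Theory}. Third edition. Springer, 2003.

\bibitem[Lea26]{Lea26} E. Leach. Restrictions of infinite circuits. 2026. arXiv:2609.14039.

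\bibitem[MS70]{MS70} D. A. Martin and R. M. Solovay. Internal Cohen extensions. \emph{Ann. Math. Logic} 2 (1970), 143--178.

\bibitem[Mil79]{Mil79} A. W. Miller. On the length of Borel hierarchies. \emph{Ann. Math. Logic} 16 (1979), 233--267.

\bibitem[Mil95]{Mil95} A. W. Miller. \emph{Descriptive Set Theory and Forcing}. Lecture Notes in Logic 4. Springer, 1995.

\bibitem[Mil08]{Mil08} A. W. Miller. Long Borel hierarchies. \emph{Math. Log. Q.} 54 (2008). arXiv:0704.3998.

\bibitem[Mil11a]{Mil11a} A. W. Miller. A Dedekind finite Borel set. \emph{Arch. Math. Logic} 50 (2011). arXiv:0806.1957.

\bibitem[Mil11b]{Mil11b} A. W. Miller. The hierarchy of $\omega_1$-Borel sets. 2011. arXiv:1107.5022.

\bibitem[Sip83]{Sip83} M. Sipser. Borel sets and circuit complexity. \emph{Proc. 15th ACM Symposium on Theory of Computing} (1983), 61--69.

\end{thebibliography}

\end{document}
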